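\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Uniqueness theorems by a telescoping sum]{The Uniqueness Theorems for
Leavitt Path Algebras by a Telescoping Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the Graded Uniqueness Theorem and the
Cuntz-Krieger Uniqueness Theorem for the Leavitt path algebra of an arbitrary
graph. Both come from one telescoping sum. The proof of the graded theorem
needs no induction, no reduction to degree zero, and no linear independence of
paths. The same computation shows, without quotient graphs, that every graded
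ideal comes from an admissible pair.
\end{abstract}

\maketitle

\section{Introduction}

Leavitt's algebras without invariant basis number \cite{Lea} and Cuntz's
$C^*$-algebras generated by isometries \cite{Cun} are defined by the same
relations. Those relations have an analogue for every directed graph $E$, and
imposing it over a field $K$ produces the Leavitt path algebra $L_K(E)$ of
\cite{AA,AMP}. Two results are used constantly to show that a homomorphism on
$L_K(E)$ is injective. The Graded Uniqueness Theorem says that a graded
homomorphism is injective as soon as it kills no vertex. The Cuntz-Krieger
Uniqueness Theorem says that the word ``graded'' may be dropped when every
closed path in $E$ has an exit.

Tomforde proved both for countable graphs that need not be row-finite
\cite[Theorems~4.8 and~6.8]{Tom07}, and Goodearl \cite{Goo} showed how to
remove countability from results of this kind. Tomforde's proof of the first
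theorem filters the component of degree zero and applies the Five Lemma at
each stage. His proof of the second passes to a row-finite graph by
desingularization and Morita equivalence, and then quotes \cite{AA}.

There are now approaches through partial skew group rings \cite{GR} and
Steinberg algebras \cite{CE}, but the simplest earlier proofs known to us are
the following two elementary ones.

\begin{enumerate}
\item[(1)] Aranda Pino, Mart\'in Barquero, Mart\'in Gonz\'alez, and Siles
Molina \cite[\S3]{AMMS} use what is now called the Reduction Theorem; see
\cite[Theorem~2.2.11]{AAS}, and \cite{GG,GNN} for extensions. An induction on
the degree in ghost edges turns a nonzero element into a nonzero combination
of paths. This step relies on the linear independence of paths in $L_K(E)$,
which in turn requires a representation or a basis theorem. It suffices for
the graded theorem. For the Cuntz-Krieger theorem it is followed by a second
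induction and a lemma on closed paths.
\item[(2)] Tomforde's later proof \cite[\S5]{Tom11} of the graded theorem
first reduces to degree zero. It then inducts on the length of monomials,
with separate cases for sinks, infinite emitters, and regular vertices. The
Cuntz-Krieger theorem receives its own argument \cite[\S6]{Tom11}, with a
further induction and the construction of a nonreturning path.
\end{enumerate}

Our aim is to replace these reductions by a formula. Call an element
$v-\sum_{e\in F}ee^*$, with $F$ a finite set of edges leaving $v$, a \emph{gap
idempotent}. A telescoping sum writes any $x\in L_K(E)$ as
\[
x=\sum_{\mu} y_\mu q_\mu \mu^*, \qquad y_\mu q_\mu = x\mu q_\mu,
\]
where $\mu$ runs over a finite set of paths, $q_\mu$ is a gap idempotent, and
$y_\mu$ is a combination of paths. If $x$ is homogeneous, then the paths in
$y_\mu$ have equal length, and multiplying by the adjoint of one of them
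isolates $q_\mu$. That is the whole idea of the proof. The formula is the same
at every kind of vertex. Moreover, we never have to check that some product
remains nonzero, which is where (1) needs linear independence.

The ingredients have precedents. The idempotents $\mu q_\mu\mu^*$ are the
familiar orthogonalized range projections of graph $C^*$-algebra theory; see
Raeburn, Sims, and Yeend \cite[\S3]{RSY}. The closest earlier argument is the
inductive step in (1), where an element annihilated by suitable edges is
factored as a combination of paths times a gap idempotent, and where paths of
equal length are separated just as they are here (see the proofs of
\cite[Proposition~3.3 and Corollary~3.6]{GG}). Products of this shape also
appear as generators of ideals in \cite{ABCR}; see \cite[Theorem~1]{Ran}.
Finally, the separation of paths in Lemma~\ref{separate} is the aperiodicity
condition of Lewin and Sims \cite{LS}, specialized to graphs. What we add is
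the observation that the orthogonalization, applied on one side of an
arbitrary element, already yields the theorems. No result from these papers is
assumed in their proofs.

We fix definitions in \S\ref{def-sec}. In \S\ref{GUT-sec} we establish the
formula and prove the Graded Uniqueness Theorem. In \S\ref{ideal-sec} we read
off the generators of every graded ideal, a result usually obtained by
applying the uniqueness theorem to a quotient graph. In \S\ref{CK-sec} we add
one lemma about paths and prove the Cuntz-Krieger Uniqueness Theorem; that
section does not depend on \S\ref{ideal-sec}.

\medskip

\noindent\textbf{Notation and Conventions:} Throughout, $K$ is any field, and
graphs may have any cardinality. Rings need not be unital, homomorphisms need
not be $K$-linear, and ``ideal'' means two-sided ring ideal.

\section{Definitions and basic facts} \label{def-sec}

\begin{definition}
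A \emph{graph} $E=(E^0,E^1,r,s)$ has a set $E^0$ of vertices, a set $E^1$ of
edges, and range and source maps $r,s:E^1\to E^0$. A vertex $v$ is
\emph{regular} if $s^{-1}(v)$ is finite and nonempty, and is an \emph{infinite
emitter} if $s^{-1}(v)$ is infinite.

A \emph{path} is either a vertex, of length $0$, or a word
$\alpha=e_1\cdots e_n$ in the edges with $r(e_i)=s(e_{i+1})$, of length
$|\alpha|=n$. It starts at $s(\alpha):=s(e_1)$ and ends at
$r(\alpha):=r(e_n)$; a vertex starts and ends at itself. We write
$\alpha\le\beta$, and call $\alpha$ an \emph{initial segment} of $\beta$, if
$\beta=\alpha\gamma$ for some path $\gamma$. In particular $s(\beta)\le\beta$
and $\beta\le\beta$. Two paths are \emph{incomparable} if neither is an
initial segment of the other. Thus distinct paths of equal length are
incomparable.
\end{definition}

\begin{definition}
The \emph{Leavitt path algebra} $L_K(E)$ is the $K$-algebra with generators
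$v\in E^0$ and $e,e^*$ for $e\in E^1$, subject to the requirements that the
vertices be pairwise orthogonal idempotents, that $s(e)e=e=er(e)$ and
$r(e)e^*=e^*=e^*s(e)$, and that
\begin{itemize}
\item[(CK1)] $e^*f=\delta_{e,f}\,r(e)$ for all edges $e$ and $f$;
\item[(CK2)] $v=\sum_{s(e)=v}ee^*$ for all regular vertices $v$.
\end{itemize}
We put $v^*:=v$ and $(e_1\cdots e_n)^*:=e_n^*\cdots e_1^*$.
\end{definition}

Cancelling edges with (CK1) gives
\begin{equation} \label{orth}
\alpha^*\alpha=r(\alpha), \qquad\qquad
\alpha^*\beta=0 \ \text{ if $\alpha$ and $\beta$ are incomparable.}
\end{equation}
Hence $L_K(E)$ is spanned by the monomials $\alpha\beta^*$ with
$r(\alpha)=r(\beta)$. The relations are homogeneous when $v$, $e$, $e^*$ are
given degrees $0$, $1$, $-1$. So $L_K(E)$ is $\Z$-graded, and $L_K(E)_n$ is
spanned by the monomials with $|\alpha|-|\beta|=n$. An ideal is \emph{graded}
if it contains the homogeneous components of its elements. A homomorphism of
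$\Z$-graded rings is \emph{graded} if it maps each component into the
component of the same degree, and its kernel is then a graded ideal.

Each $x\in L_K(E)$ satisfies $x=ux$ for some finite sum $u$ of vertices. Since
$\lambda x=(\lambda u)x$ for $\lambda\in K$, every ideal is closed under
scalar multiplication.

\section{The Graded Uniqueness Theorem} \label{GUT-sec}

\begin{definition}
A \emph{gap idempotent at} $v\in E^0$ is an element
\[
q=v-\sum_{e\in F}ee^*,
\]
where $F$ is a finite, possibly empty, subset of $s^{-1}(v)$. We have $vq=q$,
and (CK1) shows that $e^*q=0$ for $e\in F$ and $qf=f$ for
$f\in s^{-1}(v)\setminus F$.
\end{definition}

In the proofs of the two uniqueness theorems, (CK2) enters only through the
following lemma.

\begin{lemma} \label{gap}
If $q$ is a nonzero gap idempotent at $v$, then $q\phi=\phi$ for some path
$\phi$ starting at $v$. Hence any ideal containing $q$ contains the vertex
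$r(\phi)=\phi^*q\phi$.
\end{lemma}

\begin{proof}
If $F=\emptyset$, take $\phi=v$. Otherwise $F\neq s^{-1}(v)$, since equality
would make $q=0$ by (CK2), and we take any $\phi\in s^{-1}(v)\setminus F$.
\end{proof}

\begin{lemma} \label{telescope}
Let $x\in L_K(E)$. There is a finite set $T$ of paths, and for each $\mu\in T$
a gap idempotent $q_\mu$ at $r(\mu)$ and a linear combination $y_\mu$ of paths
ending at $r(\mu)$, such that
\begin{equation} \label{formula}
x\mu q_\mu=y_\mu q_\mu \qquad\text{and}\qquad
x=\sum_{\mu\in T}y_\mu q_\mu\mu^*.
\end{equation}
If $x\in L_K(E)_n$, all paths in $y_\mu$ may be taken to have length
$n+|\mu|$.
\end{lemma}

\begin{proof}
Write $x=\sum_i\lambda_i\alpha_i\beta_i^*$, using only monomials of degree $n$
if $x\in L_K(E)_n$. Let $T$ be the set of all initial segments of the
$\beta_i$, and put
\[
q_\mu:=r(\mu)-\sum_{\{e\in E^1\,:\,\mu e\in T\}}ee^*, \qquad
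y_\mu:=\sum_{\{i\,:\,\beta_i\le\mu\}}\lambda_i\alpha_i\beta_i^*\mu .
\]
When $\mu=\beta_i\gamma$, the product $\alpha_i\beta_i^*\mu$ is the path
$\alpha_i\gamma$, which ends at $r(\mu)$ and has length
$|\alpha_i|-|\beta_i|+|\mu|$. So $y_\mu$ has the stated form.

If $\beta_i\not\le\mu$, then $\beta_i^*\mu q_\mu=0$. For incomparable paths
this is \eqref{orth}, and if $\beta_i=\mu e\delta$, then $\mu e\in T$ and
$\beta_i^*\mu q_\mu=\delta^*e^*q_\mu=0$. Thus $x\mu q_\mu=y_\mu q_\mu$.

Each path of positive length in $T$ equals $\mu e$ for exactly one $\mu\in T$
and one edge $e$. Therefore the following sum telescopes:
\[
\sum_{\mu\in T}\mu q_\mu\mu^*
=\sum_{\mu\in T}\mu\mu^*-\sum_{\mu e\in T}(\mu e)(\mu e)^*
=\sum_{v\in T\cap E^0}v .
\]
Every $s(\beta_i)$ lies in $T$, so multiplying on the left by $x$ gives
$\sum_{\mu\in T}y_\mu q_\mu\mu^*=x$.
\end{proof}

\begin{proposition} \label{generate}
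Every graded ideal $I$ of $L_K(E)$ is generated by the gap idempotents it
contains.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{telescope} to a homogeneous $x\in I$, and collect terms in
each $y_\mu$. If a path $\alpha$ has coefficient $\kappa\neq0$ in $y_\mu$,
then the other paths in $y_\mu$ are incomparable with $\alpha$, as they have
the same length. By \eqref{orth},
\[
\kappa q_\mu=\alpha^*y_\mu q_\mu=\alpha^*x\mu q_\mu\in I .
\]
So for each $\mu$ either $y_\mu=0$ or $q_\mu\in I$, and \eqref{formula} places
$x$ in the ideal generated by the gap idempotents in $I$.
\end{proof}

\begin{theorem}[Graded Uniqueness Theorem] \label{GUT}
For any graph $E$ and any $\Z$-graded ring $A$, a graded ring homomorphism
$\pi:L_K(E)\to A$ that is nonzero on every vertex is injective.
\end{theorem}

\begin{proof}
The graded ideal $\ker\pi$ contains no vertex, so by Lemma~\ref{gap} it
contains no nonzero gap idempotent. By Proposition~\ref{generate} it is zero.
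\end{proof}

\section{Graded ideals of $L_K(E)$} \label{ideal-sec}

Proposition~\ref{generate} applies to all graded ideals, including those that
contain vertices. It therefore gives directly the surjectivity assertion of
\cite[Theorem~5.7(1)]{Tom07}, which is proved there by applying
Theorem~\ref{GUT} to a quotient graph.

\begin{definition}
A set $H\subseteq E^0$ is \emph{hereditary} if $r(s^{-1}(v))\subseteq H$ for
all $v\in H$, and \emph{saturated} if it contains every regular vertex $v$
with $r(s^{-1}(v))\subseteq H$. Given such a set, put
\[
F_v:=\{e\in s^{-1}(v):r(e)\notin H\},
\]
and write $v^H:=v-\sum_{e\in F_v}ee^*$ whenever $F_v$ is finite. Let $B_H$ be
the set of infinite emitters $v\notin H$ for which $F_v$ is finite and
nonempty. For $S\subseteq B_H$, the pair $(H,S)$ is called \emph{admissible},
and $I_{(H,S)}$ is the ideal generated by $H\cup\{v^H:v\in S\}$.
\end{definition}

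\begin{theorem} \label{ideals}
Let $I$ be a graded ideal of $L_K(E)$, and put $H:=I\cap E^0$ and
$S:=\{v\in B_H:v^H\in I\}$. Then $(H,S)$ is admissible and $I=I_{(H,S)}$.
\end{theorem}

\begin{proof}
The identity $r(e)=e^*s(e)e$ shows that $H$ is hereditary, and
$ee^*=er(e)e^*$ together with (CK2) shows that $H$ is saturated. Write
$J:=I_{(H,S)}$. Then $J\subseteq I$, and $ee^*\in J$ whenever $r(e)\in H$. By
Proposition~\ref{generate} it suffices to show that each gap idempotent
$q=v-\sum_{e\in F}ee^*$ in $I$ belongs to $J$.

If $v\in H$, then $q=vq\in J$, so assume $v\notin H$. For
$f\in s^{-1}(v)\setminus F$ we have $r(f)=f^*qf\in I$. Hence $F_v\subseteq F$
and $q-v^H\in J$. In particular $v^H\in I$, and $F_v\neq\emptyset$ because
$v\notin I$. If $v$ is an infinite emitter, this says that $v\in S$. If not,
then $v$ is regular and $v^H=\sum_{e\in s^{-1}(v)\setminus F_v}ee^*$ by (CK2).
Either way $v^H\in J$, and so $q\in J$.
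\end{proof}

\section{The Cuntz-Krieger Uniqueness Theorem} \label{CK-sec}

Homogeneity served only to make the paths in $y_\mu$ pairwise incomparable.
When closed paths have exits, we can arrange this by extending the paths.

\begin{definition}
A path $c$ is \emph{closed} if $|c|>0$ and $s(c)=r(c)$. An edge $f$ is an
\emph{exit} for $c$ if $c=\sigma e\rho$ for paths $\sigma,\rho$ and an edge
$e\neq f$ with $s(e)=s(f)$. \emph{Condition~(L)} is the requirement that each
closed path in $E$ have an exit.
\end{definition}

\begin{lemma} \label{separate}
Suppose that $E$ satisfies Condition~(L), and let $\alpha_1,\dots,\alpha_m$ be
distinct paths ending at $v$. Then $\alpha_1\tau,\dots,\alpha_m\tau$ are
pairwise incomparable for some path $\tau$ starting at $v$.
\end{lemma}

\begin{proof}
Appending one path to all the $\alpha_i$ keeps them distinct, leaves them with
a common range, and keeps incomparable pairs incomparable. So we may treat one
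pair at a time. If $\alpha_j=\alpha_ic$ with $i\neq j$, then $c$ is closed.
Write $c=\sigma e\rho$ with an exit $f\neq e$ at $s(e)$, and append
$\sigma f$. The paths $\alpha_i\sigma f$ and
$\alpha_j\sigma f=\alpha_i\sigma e\rho\sigma f$ are incomparable, since they
continue $\alpha_i\sigma$ by different edges.
\end{proof}

\begin{theorem}[Cuntz-Krieger Uniqueness Theorem] \label{CK}
For any graph $E$ satisfying Condition~(L) and any ring $A$, a ring
homomorphism $\pi:L_K(E)\to A$ that is nonzero on every vertex is injective.
\end{theorem}

\begin{proof}
Suppose $0\neq x\in\ker\pi$. By Lemma~\ref{telescope}, $y_\mu q_\mu\neq0$ for
some $\mu$. Collecting terms, we have $y_\mu=\sum_{j=1}^m\kappa_j\alpha_j$
with $m\ge1$, nonzero scalars $\kappa_j$, and distinct paths $\alpha_j$ ending
at $r(\mu)$. Since $q_\mu\neq0$, Lemma~\ref{gap} gives a path $\phi$ starting
at $r(\mu)$ with $q_\mu\phi=\phi$, and so
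\[
x\mu\phi=x\mu q_\mu\phi=y_\mu q_\mu\phi=\sum_{j=1}^m\kappa_j\alpha_j\phi .
\]
By Lemma~\ref{separate}, choose $\tau$ so that the paths $\alpha_j\phi\tau$
are pairwise incomparable. Then \eqref{orth} gives
\begin{equation} \label{vertex}
(\alpha_1\phi\tau)^*\,x\,\mu\phi\tau=\kappa_1r(\tau).
\end{equation}
Thus the vertex $r(\tau)$ lies in $\ker\pi$, a contradiction.
\end{proof}

\begin{remark}
The argument also recovers the Reduction Theorem. Let $E$ be any graph and let
$x\neq0$. Run the procedure of Lemma~\ref{separate} until each remaining
comparable pair differs by a closed path without exits, and number the paths
so that $\alpha_1$ is shortest. The left side of \eqref{vertex} then equals
$\kappa_1w+\sum\kappa_jc_j$, where $w=r(\tau)$ and the sum, possibly empty,
runs over some closed paths $c_j$ at $w$ without exits. Each vertex on such a
path emits just one edge, so the $c_j$ are powers of a single cycle without
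exits. The element is nonzero because its component of degree zero is
$\kappa_1w$. This last step is the only point in the paper where we use that
vertices are nonzero in $L_K(E)$ \cite[Lemma~1.5]{Goo}.
\end{remark}

\begin{remark}
In proving Theorems~\ref{GUT} and~\ref{CK} we used the field only to divide by
$\kappa$ and $\kappa_1$. Replace $K$ by a unital ring $R$ whose elements
commute with the generators, and assume, as in \cite{Tom11}, that
$\pi(\kappa v)\neq0$ for every vertex $v$ and every nonzero $\kappa\in R$.
Then \eqref{vertex} is already a contradiction. In the graded case,
$\kappa q_\mu\in\ker\pi$ with $\kappa\neq0$ forces $q_\mu=0$, since otherwise
Lemma~\ref{gap} gives $\kappa r(\phi)=\phi^*(\kappa q_\mu)\phi\in\ker\pi$. So
both theorems hold over $R$ with the same proofs.
\end{remark}

\end{document}
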